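\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ovr}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Optimal stability for the parallel surface problem]{Elliptic equations with small oscillation on a parallel surface: optimal stability of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

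\begin{abstract}
Let $\Om$ be the $R$-neighborhood of a bounded domain $G$, and let $u$ be the torsion function of $\Om$. We prove that $\pa\Om$ lies in a spherical shell whose width is linearly controlled by the oscillation of $u$ on $\pa G$. Earlier estimates required the Lipschitz seminorm of $u$ and a $C^{2,\alpha}$ boundary. Ours holds for every domain $G$, and its constant has the optimal order $1/R$ as $R\to0$ if $G$ satisfies an interior ball condition or a Lipschitz condition. We also treat semilinear equations, with no sign condition on the nonlinearity. In the limit $R\to0$ we obtain linear stability for Serrin's problem, in every dimension, in terms of the oscillation of the normal derivative.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om$ be a bounded domain in $\RN$, $N\ge2$. For a large class of elliptic equations, a positive solution vanishing on $\pa\Om$ can have a level surface at constant distance from $\pa\Om$ only if $\Om$ is a ball (\cite{MS}, \cite{Sh}, \cite{CMS1}). This paper determines the optimal rate of stability of that result.

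The model case is the following. Take a bounded domain $G$ and $R>0$, and let $B_R$ be the open ball of radius $R$ centered at the origin. Set $\Om=G+B_R$, and let $u\in H^1_0(\Om)$ solve the \emph{torsion problem}
\begin{equation}\label{torsion}
-\De u=1\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om.
\end{equation}
We compare the two quantities
\[
\osc_{\pa G}u=\max_{\pa G}u-\min_{\pa G}u,\qquad
W(\Om)=\inf\{r_e-r_i:\ B_{r_i}(z)\subset\Om\subset B_{r_e}(z),\ z\in\Om\}.
\]

We call $G$ \emph{$\theta$-Lipschitz} if, in each ball of radius $\theta\diam G$ centered on $\pa G$, it coincides, after a rotation, with the subgraph of a function with Lipschitz constant $1/\theta$. For an arbitrary $G$ and $\ve>0$, the \emph{thickness} $\tau_G(\ve)$ is the supremum of the numbers $t$ such that every point of $G$ lies within distance $\ve$ of a ball of radius $t$ contained in $G$. It is always positive, since $G$ has a finite $\ve$-net.

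\begin{theorem}\label{th:main}
Let $G\subset\RN$ be a bounded domain, let $\Om=G+B_R$ with $R>0$, and let $u$ solve \eqref{torsion}. Then
\begin{equation}\label{main}
W(\Om)\le C\Big(\frac1R+\frac1\ell\Big)\osc_{\pa G}u
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is a union of balls of radius $r$, $\ell=r$, and $C$ depends only on $N$ and an upper bound for $\diam\Om/(r+R)$.
\item[(b)] $G$ is $\theta$-Lipschitz, $\ell=\diam G$, and $C$ depends only on $N$ and $\theta$.
\item[(c)] $G$ is arbitrary, $\ell=\tau_G(C^{-1}\diam\Om)$, and $C$ depends only on $N$ and an upper bound for $\diam\Om/R$.
\end{enumerate}
\end{theorem}

Close to a ball, the geometry of $G$ does not affect the constant.

\begin{theorem}\label{th:local}
There are $\ve_N,C_N>0$, depending only on $N$, with the following property. Let $G,\Om,u$ be as above, let $a\ge0$ and $b=a+R$, and suppose that $B_{a-\ve_Nb}\subset G\subset B_{a+\ve_Nb}$.\footnote{A ball of non-positive radius is empty.} Then \eqref{main} holds with $C=C_N$ and $\ell$ equal to the inradius of $G$.
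\end{theorem}

Ellipsoids show that the right-hand side of \eqref{main} has the correct order for every value of $R/\ell$. Thin shells show that the term $1/\ell$ cannot be dropped, so no estimate depending only on $N$, $R$ and $\diam G$ can hold (Remark \ref{rem:sharp}).

The first stability result for this problem is due to Ciraolo, Magnanini and Sakaguchi \cite{CMS2}. For $\pa G$ of class $C^{2,\alpha}$, they bounded $W(\Om)$ by a multiple of the Lipschitz seminorm $[u]_{\pa G}$, with a constant that grows exponentially in $R^{-N}$ as $R\to0$. In the preprint \cite{CMV2}, Ciraolo, Magnanini and Vespri lowered the constant to $O(1/R)$, again for $[u]_{\pa G}$ and for $C^{2,\alpha}$ domains. The nonlocal results of \cite{CDPPV} and \cite{DPTV} use the same seminorm. The estimate in terms of the oscillation was posed as a goal by Ciraolo and Magnanini \cite{CM}, following a suggestion in \cite{CMS2}, and they verified it for planar ellipses. Theorem \ref{th:main} proves it in general. Since $\osc_{\pa G}u\le\diam G\,[u]_{\pa G}$, it contains the torsion estimates of \cite{CMS2} and \cite{CMV2}.

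Those two papers quantify the method of moving planes. The seminorm is needed there because the two points at which $u$ is compared may be arbitrarily close, or may coincide. Our proof uses moving planes only qualitatively, and has two parts. First we show that domains with vanishing deficit converge to a ball. The limit domain may a priori touch itself, and when $R\to0$ it carries a one-phase free boundary problem. We choose the planes so that they avoid the points of self-contact. Next we divide the difference between $u$ and a suitable radial solution by its supremum. If \eqref{main} failed, the quotient would converge to a non-zero solution of a linear problem that has only the trivial one. This step follows the compactness scheme of De Silva \cite{DS}. As a consequence our constants are not explicit, unlike those of \cite{CMS2}. We also do not determine the growth of $C$ in case (a) with respect to $\diam\Om/(r+R)$, which is at least quadratic.

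Finally, the factor $1/R$ links \eqref{main} to Serrin's problem \cite{Se}, in which $|\nabla u|$ is constant on $\pa\Om$. Letting $R\to0$ gives
\begin{equation}\label{serrin}
W(\Om)\le C\osc_{\pa\Om}|\nabla u|.
\end{equation}
We prove this also for $-\De u=f(u)$. For such equations, the known bounds are logarithmic in a $C^1$ deviation of $|\nabla u|$ \cite{ABR}, and of H\"older type \cite{CMV1} or linear \cite{CMV2} in its Lipschitz seminorm. For the torsion problem, integral identities allow weaker, integral deviations (\cite{BNST}, \cite{Fe}, \cite{MP}), but the resulting bounds for $W(\Om)$ are linear only for $N=2$. Gilsbach and Onodera \cite{GO} obtained linear estimates in H\"older norms by linearizing at the ball. To our knowledge, \eqref{serrin} is new for general $f$, and for the torsion problem when $N\ge3$.

Section \ref{sec:sym} proves convergence to a ball. Section \ref{sec:lin} contains the linearization, the proofs of Theorems \ref{th:main} and \ref{th:local}, and the examples. Section \ref{sec:semi} deals with semilinear equations and with \eqref{serrin}.

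\section{Almost parallel level surfaces and symmetry}\label{sec:sym}

It costs nothing to work from the start with the problem
\begin{equation}\label{semi}
-\De u=f(u)\ \text{ and }\ u\ge0\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om.
\end{equation}
Solutions are bounded functions in $H^1_0(\Om)$, extended by zero to $\RN$. They need not be continuous at $\pa\Om$, and we use the maximum principle in its weak form. We write $d_\Om=\dist(\cdot,\RN\setminus\Om)$.

Fix $\La\ge1$. In this section and the next, $G_n$ are domains and $\Om_n=G_n+B_{R_n}\subset B_\La$. The function $u_n$ solves \eqref{semi} in $\Om_n$ with a nonlinearity $f_n:\mathbb R\to\mathbb R$ whose absolute value and Lipschitz constant are at most $\La$. We set
\[
c_n=\min_{\pa G_n}u_n,\qquad \de_n=\osc_{\pa G_n}u_n,\qquad d_n=d_{\Om_n}.
\]
By comparison,
\begin{equation}\label{barrier}
\Om_n\subset B_s\quad\Longrightarrow\quad u_n(x)\le\La\,(s^2-|x|^2)\ \text{ in }\Om_n.
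\end{equation}
We pass to subsequences freely, and so assume that $R_n\to R\ge0$, $c_n\to c$, and $f_n\to f$ locally uniformly. When so stated, we also assume that
\begin{equation}\label{nondeg}
u_n\ge d_n/\La\quad\text{wherever }\ d_n\le1/\La.
\end{equation}

We call the sequence \emph{spherical} if, after a translation,
\begin{equation}\label{spherical}
B_{a-o(1)}\subset G_n\subset B_{a+o(1)}\quad\text{and}\quad u_n\to U(|x|)\ \text{ locally uniformly in }B_b,
\end{equation}
where $a\ge0$, $b=a+R>0$, $U\in C^2[0,b]$, $U(b)=0$, and $U'<0$ on $(0,b]$. This section gives three criteria for a subsequence to be spherical.

\subsection{Moving planes in a union of balls}
Let $K$ be compact, $\rho>0$, and let $\Om$ be a domain with
\begin{equation}\label{union}
K+B_\rho\subset\Om\subset K+\ovr B_\rho.
\end{equation}
A \emph{normal} at $p\in\pa\Om$ is a unit vector $\nu$ such that $p-\rho\nu\in K$. Every $p\in\pa\Om$ has one, and limits of normals are normals. We call $p$ a \emph{graph point} if there is $e$ with $\nu\cdot e>0$ for all its normals. Near such a point, $\Om$ is the subgraph in the direction $e$ of a supremum of uniformly Lipschitz spherical caps. The same is true of $K_n+B_{\rho_n}$, uniformly for large $n$, if $K_n\to K$ in the Hausdorff distance and $\rho_n\to\rho$.

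Given a direction, which we call $e_1$, let $x^\la$ be the reflection of $x$ in the plane $\{x_1=\la\}$. Put $\Om_\la=\Om\cap\{x_1>\la\}$ and $w^\la(x)=u(x^\la)-u(x)$.

\begin{lm}\label{lm:planes}
Let $u\in C^2(\Om)$ be a bounded non-negative solution of $-\De u=f(u)$. Suppose that, at every graph point $p$, $u(x)\to0$ as $x\to p$ and $u\ge d_\Om/\La$ near $p$. Then there is $m\in\mathbb R$ with the following properties.
\begin{enumerate}
\item[(a)] If $p\in\pa\Om$ and $p_1\ge m$, every normal at $p$ has $\nu_1\ge0$. If $p_1>m$, then $\nu_1>0$ and the open segment $(p,p^m)$ lies in $\Om$.
\item[(b)] $w^\la>0$ in $\Om_\la$ for $\la>m$, and $\pa_1u<0$ in $\Om_m$.
\item[(c)] There is $p\in\pa\Om$, with a normal $\nu$, such that either
\[
\text{\rm(i) }\ p_1>m\ \text{ and }\ p^m\in\pa\Om,\qquad\text{or}\qquad\text{\rm(ii) }\ p_1=m\ \text{ and }\ \nu_1=0.
\]
In both cases, $k=p-\rho\nu$ satisfies $k_1\ge m$.
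\item[(d)] Either $\Om$ and $u$ are symmetric about $\{x_1=m\}$, or $w^m>0$ in $\Om_m$.
\end{enumerate}
If symmetry holds for every direction, then $\Om$ is a ball of some radius $b$, and $u$ has a radial profile $U$ with $U(b)=0$ and $U'<0$ on $(0,b]$.
\end{lm}

\begin{proof}
Call $\la$ \emph{good} if, for each $p\in\pa\Om$ with $p_1\ge\la$, all normals have $\nu_1>0$ and $(p,p^\la]\subset\Om$. If $\la$ is good, so is every larger number. Moreover, by compactness there is $\ve>0$ such that $\nu_1\ge\ve$ whenever $p_1\ge\la-\ve$. For these points the segment $(p,p-2\rho\ve e_1)$ lies in $B_\rho(p-\rho\nu)$. By compactness again, the remaining parts of the segments $(p,p^\la]$ stay in $\Om$ when $\la$ is slightly decreased. Hence the good numbers form a half-line $(m,\infty)$.

This proves (a) for $p_1>m$, and shows that the reflection of $\Om_\la$ lies in $\Om$ for $\la\ge m$. Suppose that $p_1=m$ and $\nu_1<0$. Then the ray $p+te_1$ enters $\Om$ and first leaves it at a point $q$ with $p\in(q,q^m)\subset\Om$, which is absurd. So (a) holds. Since $m$ is not good, (i) or (ii) occurs. In case (i), $|p^m-k|\ge\rho=|p-k|$ gives $k_1\ge m$. In case (ii), $k_1=m$.

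For $\la\ge m$, $w^\la$ solves $\De w+Vw=0$ in $\Om_\la$ with $|V|\le\La$. We note that
\begin{equation}\label{component}
\text{if $w^\la\equiv0$ in a component $\Sigma$ of $\Om_\la$, $p\in\pa\Sigma$ and $p_1>\la$, then }p^\la\notin\Om.
\end{equation}
Indeed, $p$ is a graph point. If $p^\la\in\Om$, then $p^\la$ is an interior zero of $u\ge0$, so $\nabla u(p^\la)=0$. This contradicts the linear growth of $u$ at $p$.

Let $\la>m$. Then $w^\la$ is continuous on $\ovr{\Om_\la}$ and non-negative on $\pa\Om_\la$. By \eqref{component} it vanishes identically in no component, so $w^\la\ge0$ implies $w^\la>0$. We can now argue as in \cite{BN}. The maximum principle in sets of small measure gives $w^\la>0$ when $\Om_\la$ is small. Applied outside a large compact subset of $\Om_\la$, it shows that this inequality persists as $\la$ decreases, as long as $\la>m$. Hopf's lemma on the plane completes (b).

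By continuity, $w^m\ge0$. If $w^m$ vanishes at a point of $\Om_m$, it vanishes in a component $\Sigma$. By \eqref{component}, the union of $\Sigma$, its reflection and $\pa\Sigma\cap\Om$ is open and closed in $\Om$. This gives (d).

Finally, all planes of symmetry contain the barycenter, so symmetry in every direction makes $\Om$ and $u$ rotationally invariant. Then $\Om$ is a ball by (a), $U'<0$ on $(0,b)$ by (b), and $U'(b)\le-1/\La$.
\end{proof}

\subsection{Surfaces at a positive distance}

\begin{prop}\label{pr:positive}
Assume \eqref{nondeg}, $R>0$, and $\de_n=o(\tau_{G_n}(1/n))$. Then a subsequence is spherical.
\end{prop}

\begin{proof}
Let $\ovr G_n\to K$ in the Hausdorff distance. Then $K$ is connected and $\Om=K+B_R$ is a domain. Compact subsets of $\Om$ lie in $\Om_n$ for large $n$, and we may assume $u_n\to u$ in $C^2_{\rm loc}(\Om)$. Near a graph point the sets $\Om_n$ are uniformly Lipschitz, so the $u_n$ are uniformly H\"older continuous up to the boundary \cite[Theorem 8.27]{GT}. With \eqref{nondeg}, this shows that Lemma \ref{lm:planes} applies, with $\rho=R$. We need two facts about $K$.

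(A) \emph{If a component $D$ of $\{x\in\Om:u(x)\ne c\}$ meets $K$, then each compact subset of $D$ lies in $G_n$ for large $n$. Hence $D\subset K$, and $u=c$ on $\pa K$.}
Indeed, let $E\subset D$ be compact and connected, and let it contain a neighborhood of a point of $K$. For large $n$, $E$ meets $G_n$, and it misses $\pa G_n$ because $\de_n\to0$.

(B) \emph{If $k\in\pa K$ and $\nabla u(k)\ne0$, then $K$ contains one of the two sides of the hypersurface $\{u=c\}$ near $k$.}
By assumption there are balls $B_{s_n}(y_n)\subset G_n$ with $y_n\to k$, $s_n\to0$ and $\de_n=o(s_n)$. The oscillation of $u_n$ on them exceeds $\de_n$. So, along a subsequence, there are $x_n\in G_n$, $x_n\to k$, with either $u_n(x_n)>c_n+\de_n$ or $u_n(x_n)<c_n$. In the first case, $u_n$ increases along $x_n+t\nabla u(k)$ for $t$ in a fixed small interval $[0,t_0]$, so this segment cannot reach $\pa G_n$. Thus $k+t\nabla u(k)\in K$ for small $t>0$, and (A) applies. The second case is symmetric.

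Fix a direction and suppose that $w^m>0$ in $\Om_m$. Take $p,\nu,k$ from Lemma \ref{lm:planes}(c). We have $\pa_1u(k)<0$, by part (b) of that lemma if $k_1>m$, and by Hopf's lemma if $k_1=m$. The ball $B_R(p)$ misses $K$ and has $k$ on its boundary. Hence $k\in\pa K$, and $\nu$ is the outer normal of the side given by (B). Since $\nu_1\ge0$, that side is $\{u>c\}$ and
\[
\nu=-\nabla u(k)/|\nabla u(k)|,\qquad \nu_1>0.
\]
This rules out (ii), so $p^m\in\pa\Om$. If $k_1=m$, the same argument applied to $B_R(p^m)$ gives $p^m-k=R\nu$, that is $p^m=p$, which is false. So $k_1>m$, and $u(k^\la)>u(k)=c$ for $m\le\la<k_1$. By (A), the segment $(k,k^m]$ lies in the interior of $K$. This is impossible, since $|k^m-p^m|=R$ and $B_R(p^m)$ misses $K$.

Therefore, after a translation, $\Om=B_b$ and $u=U(|x|)$. With $a=b-R$ we get $\pa B_a\subset K\subset\ovr B_a$. If $a>0$, then (B) and (A) show that compact subsets of $B_a$ lie in $G_n$ for large $n$. This proves \eqref{spherical}.
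\end{proof}

\subsection{Surfaces that approach the boundary}

\begin{lm}\label{lm:fb}
Assume $R=0$, $\de_n=o(R_n)$ and $|\Om_n\setminus G_n|\to0$. Let $\Om$ be an open set such that $d_n\to d_\Om$ uniformly and $\ovr\Om_n\to\ovr\Om$ in the Hausdorff distance. Then $u_n\to0$ uniformly outside $G_n$. Along a subsequence, $c_n/R_n\to\kappa<\infty$, and $u_n$ converges uniformly in $\RN$ to a continuous solution $u$ of \eqref{semi}. Moreover, the following holds at every $p\in\pa\Om$.
\begin{enumerate}
\item[(a)] If a ball $B\subset\Om$ has $p$ on its boundary, with outer normal $\nu$, there is $\alpha\in[0,\kappa]$ such that
\[
u(x)=\alpha\,\nu\cdot(p-x)+o(|x-p|)\quad\text{as $x\to p$ non-tangentially in $B$.}
\]
\item[(b)] If $\vp\in C^2$, $\vp(p)=0$, $\nabla\vp(p)\ne0$, and $u\le\vp$ in $\ovr\Om$ near $p$, then $|\nabla\vp(p)|\ge\kappa$.
\item[(c)] Suppose that $\kappa>0$ and that, near $p$, $\Om$ is a Lipschitz subgraph in which $u>0$. Then, near $p$, $\pa\Om$ is $C^2$, $u$ is $C^2$ up to $\pa\Om$, and $|\nabla u|=\kappa$ on $\pa\Om$.
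\end{enumerate}
\end{lm}

\begin{proof}
Every point of $\pa\Om_n$ is at distance exactly $R_n$ from $\pa G_n$. Taking the smallest $s$ in \eqref{barrier}, we get $c_n\le2\La^2R_n$. In $\Om_n\setminus G_n$, the maximum principle gives $u_n\le c_n+\de_n+C|\Om_n\setminus G_n|^{2/N}\to0$.

Let $B=B_\sigma(z)\subset\Om_n$ touch $\pa\Om_n$ at $q$, with outer normal $\nu$, and put $x_t=q-t\nu$. Let $g\in C^1(\ovr B)$ solve $-\De g=f_n(u_n)$ with $g=0$ on $\pa B$, so that $|g|\le\frac{\La}{2N}(\sigma^2-|x-z|^2)$. The function $u_n-g$ is harmonic and non-negative. Hence, for a measure $\mu\ge0$,
\begin{equation}\label{poisson}
u_n(x)=g(x)+(\sigma^2-|x-z|^2)\int_{\pa B}|x-y|^{-N}\,d\mu(y).
\end{equation}
For $y\in\pa B$ we have $|x_t-y|^2=t^2+(1-t/\sigma)|q-y|^2$. This is affine in $|q-y|^2\in[0,4\sigma^2]$, and checking the endpoints gives $(1-t/2\sigma)|x_s-y|\le|x_t-y|$ for $0<s\le t\le\sigma$. If $x_t\in G_n$, there is $s\in[R_n,t]$ with $x_s\in\pa G_n$. So \eqref{poisson} yields
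\begin{equation}\label{slope}
\frac{u_n(x_t)}t\le\Big(1-\frac t{2\sigma}\Big)^{-N}\Big(\frac{c_n+\de_n}{R_n}+\La\sigma\Big)\qquad\text{if }x_t\in G_n.
\end{equation}
The choice $t=\sigma=d_n(z)$ shows that $u_n\le Cd_n$ in $G_n$. Thus $u_n\le Cd_n+o(1)$ everywhere, and interior estimates give the uniform convergence.

(a) Let $\sigma$ be smaller than the radius of $B$ and let $z=p-\sigma\nu$. The balls $B_{d_n(z)}(z)$ touch $\pa\Om_n$ at points that converge to $p$. If $u(p-t\nu)>0$, then points near $p-t\nu$ belong to $G_n$ for large $n$, so we may pass to the limit in \eqref{slope}. Letting $t\to0$ and then $\sigma\to0$, we get $\limsup_{t\to0}u(p-t\nu)/t\le\kappa$. Now represent $u$ in $B$ as in \eqref{poisson}. By Fatou's lemma, $\int|p-y|^{-N}d\mu(y)<\infty$. In a non-tangential region $|x-y|$ is bounded below by a fixed multiple of $|p-y|$, so the expansion follows by dominated convergence. (Compare \cite[Lemma 11.17]{CS}.)

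(b) Fix $\eta>0$ and let $\tilde\vp=(1+\eta)\vp-A\vp^2+|x-p|^2$. For $A$ large and $s$ small, $\De\tilde\vp<-\La$ in $B_s(p)$, and $u\le\tilde\vp-|x-p|^2$ in $\ovr\Om\cap\ovr B_s(p)$. For large $n$, the maximum of $u_n-\tilde\vp$ over $\ovr\Om_n\cap\ovr B_s(p)$ is then attained at a point $p_n\in\pa\Om_n$, and $p_n\to p$. Choose $P_n\in\pa G_n$ with $|P_n-p_n|=R_n$. Then
\[
c_n\le u_n(P_n)\le\tilde\vp(P_n)-\tilde\vp(p_n)\le\big((1+\eta)|\nabla\vp(p)|+o(1)\big)R_n,
\]
and $\eta$ is arbitrary.

(c) By (a) and (b), if $\vp^+$ touches $u$ from below (above) at a boundary point near $p$, and $\nabla\vp\neq0$ there, then $|\nabla\vp|\le\kappa$ (respectively $\ge\kappa$) at that point. This means that $u$ is a viscosity solution of the one-phase problem with free boundary condition $|\nabla u|=\kappa$. De Silva's theorem \cite[Theorem 1.2]{DS} states that, for a bounded continuous right-hand side and $\kappa>0$, a free boundary that is a Lipschitz graph is $C^{1,\gamma}$. Hence $u$ is $C^{1,\gamma}$ up to $\pa\Om$. The points touched by a ball from inside are dense in $\pa\Om$, as are those touched from outside, so $|\nabla u|=\kappa$ on $\pa\Om$.

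We finish with the hodograph transform of \cite{KN}. Assume $\pa_Nu(p)>0$ and write $t=u(x)$ as $x_N=\psi(x',t)$. With $J(\xi)=(1+|\xi'|^2)/(2\xi_N)$, the function $\psi\in C^{1,\gamma}$ satisfies
\[
\operatorname{div}DJ(\nabla\psi)=f(t)\ \text{ for }t>0,\qquad J_{\xi_N}(\nabla\psi)=-\kappa^2/2\ \text{ for }t=0,
\]
and $D^2J$ is positive definite. The difference quotients of $\psi$ in $x'$ solve homogeneous conormal problems with $C^\gamma$ coefficients. By the Schauder estimates they are bounded in $C^{1,\gamma}$. The equation then gives $\psi_{tt}\in C^\gamma$, so $\psi\in C^{2,\gamma}$.
\end{proof}

\begin{prop}\label{pr:balls}
Assume \eqref{nondeg}, $R=0$ and $\de_n=o(R_n)$. If every $G_n$ is a union of balls of a fixed radius $r$, then a subsequence is spherical.
\end{prop}

\begin{proof}
Write $G_n=K_n+B_r$ with $K_n$ compact. We may assume that $K_n\to K$ and that $d_n\to d_\Om$ uniformly, for an open set $\Om$. Then \eqref{union} holds with $\rho=r$. The set $\Om_n\setminus G_n$ lies in a shrinking neighborhood of the null set $\{\dist(\cdot,K)=r\}$. So Lemma \ref{lm:fb} applies. By \eqref{nondeg}, $u\ge d_\Om/\La$ near $\pa\Om$, whence $1/\La\le\alpha\le\kappa$ in Lemma \ref{lm:fb}(a).

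If two normals $\nu,\nu'$ at the same point are not opposite, the corresponding balls have a common non-tangential cone. Then $\alpha\nu=\alpha'\nu'$, so $\nu=\nu'$. Hence every boundary point has either one normal or two opposite ones. The points of the second kind form a compact set $S$, and Lemma \ref{lm:fb}(c) applies at each point of $\pa\Om\setminus S$.

\emph{Step 1: $\Om$ is connected.} Suppose that $\Om$ splits into two disjoint non-empty open sets. Then $K$ splits into two parts at distance at least $2r$, and $K_n=K_n'\cup K_n''$ splits accordingly. Since $G_n$ is connected, there is $x_n\in(K_n'+B_r)\cap(K_n''+B_r)$. A limit point of $x_n$ belongs to $S$. We may take it to be $0$, with normals $\pm e_N$. In a small cylinder about $0$,
\[
K_n'+B_r=\{x_N<g_n(x')\},\qquad K_n''+B_r=\{x_N>h_n(x')\},
\]
where $g_n,h_n$ are uniformly Lipschitz and $g_n(0),h_n(0)\to0$. We have $g_n>h_n$ at the projection of $x_n$. We have $g_n\le h_n$ at the projection of any point outside $\Om_n$, and such points approach $0$. So the two graphs meet at a point $y_n\in\pa G_n$, with $y_n\to0$.

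The point $y_n$ is at distance $r$ from two points of $K_n$ that tend to $\pm re_N$. The balls of radius $r+R_n$ about these points lie in $\Om_n$. Magnified by $1/R_n$ about $y_n$, they converge to $\{x_N<1\}$ and $\{x_N>-1\}$. Hence $d_n(y_n)/R_n\to\infty$, while $d_n(y_n)\to0$. By \eqref{nondeg}, this contradicts $u_n(y_n)\le c_n+\de_n=O(R_n)$.

\emph{Step 2: symmetry holds in any direction for which $S\subset\{x_1<m\}$.} Otherwise $w^m>0$ in $\Om_m$, and the point $p$ of Lemma \ref{lm:planes}(c) is not in $S$.

In case (i), apply Hopf's lemma to $w^m$ in a small ball $B\subset\Om_m$ tangent to $\pa\Om$ at $p$. The slope of $u$ at $p$ is $\kappa$, so its slope at $p^m$ in the reflected ball exceeds $\kappa$. This contradicts Lemma \ref{lm:fb}(a).

In case (ii), we argue as in \cite{Se}, with coordinates such that $\nu(p)=e_N$. We have $\pa_1u(p)=0$. Also $\pa_{1N}u(p)=0$, because $|\nabla u|$ is constant on $\pa\Om$. For $1<j<N$ we have $\pa_{1j}u(p)=0$, because $\pa_1u=-\kappa\nu_1$ has a maximum at $p$ on $\pa\Om\cap\{x_1=m\}$. Thus $w^m$ vanishes at $p$ with its first and second derivatives. This contradicts Serrin's corner lemma in the half-ball $B_r(k)\cap\{x_1>m\}$.

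\emph{Step 3: $S$ is empty.} Otherwise let $q$ maximize $|x|$ on $S$, and let $\pm\nu$ be its normals. For $x\in S$, maximality and the two interior balls at $q$ give
\[
(x-q)\cdot q\le-\tfrac12|x-q|^2,\qquad |(x-q)\cdot\nu|\le\tfrac1{2r}|x-q|^2.
\]
So $q$ maximizes $x\cdot(q+t\nu)$ on $S$ whenever $|t|\le r$. Choose such a $t$ with $(q+t\nu)\cdot\nu\ne0$, and let $e_1$ be the direction of $q+t\nu$. One of the normals at $q$ has negative first component, so $q_1<m$ by Lemma \ref{lm:planes}(a). Hence $S\subset\{x_1<m\}$, and $\Om$ is symmetric by Step 2. But then, near every boundary point, $\Om$ lies on one side of a $C^2$ hypersurface. This forces $S=\varnothing$, a contradiction.

Step 2 now applies to every direction, so we may assume $\Om=B_b$ and $u=U(|x|)$. Since $u_n\to0$ uniformly outside $G_n$, \eqref{spherical} holds with $a=b$.
\end{proof}

\begin{prop}\label{pr:lip}
Assume $f_n\equiv1$, $R=0$ and $\de_n=o(R_n)$. If the $G_n$ are $\theta$-Lipschitz and $\diam G_n\to1$, then a subsequence is spherical.
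\end{prop}

\begin{proof}
Apply the Arzel\`a--Ascoli theorem to the local graphs. Then $G_n$ and $\Om_n$ converge to a Lipschitz open set $\Om$, and Lemma \ref{lm:fb} applies. Distinct components of $\Om$ would be at positive distance, so $\Om$ is connected. The limit $u$ is the torsion function of $\Om$. Hopf's lemma in any interior touching ball, together with Lemma \ref{lm:fb}(a), gives $\kappa>0$. By Lemma \ref{lm:fb}(c), $\pa\Om$ is $C^2$, $u\in C^2(\ovr\Om)$, and $|\nabla u|=\kappa$ on $\pa\Om$. So $\Om$ is a ball by Serrin's theorem \cite{Se}, and \eqref{spherical} follows as before.
\end{proof}

\section{Linear estimates and the torsion problem}\label{sec:lin}

The next result requires no regularity of $G_n$.

\begin{theorem}\label{th:lin}
Let the sequence be spherical, and let $\varrho_n$ be the inradius of $G_n$. There is $C$, independent of $n$, such that for large $n$
\[
W(\Om_n)\le C\Big(\frac1{R_n}+\frac1{\varrho_n}\Big)\de_n.
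\]
\end{theorem}

\begin{proof}
Suppose not. Along a subsequence, $W(\Om_n)>0$ and $(1/R_n+1/\varrho_n)\de_n=o(W(\Om_n))$. We write $\om=x/|x|$, denote the radial derivative by $\pa_r$, and set $\zeta=-U'$. By \eqref{spherical}, $B_{b-o(1)}\subset\Om_n\subset B_{b+o(1)}$.

\emph{Step 1: normalization.} Since $U$ decreases and is not constant, uniqueness for its differential equation gives $f(U(0))>0$. So the origin is a non-degenerate maximum of $U(|x|)$. The convergence of $u_n$ holds in $C^2_{\rm loc}(B_b)$, and after translations tending to zero we may assume $\nabla u_n(0)=0$. Let $U_n$ solve
\[
U_n''+\frac{N-1}s\,U_n'+f_n(U_n)=0\ \text{ for }s>0,\qquad U_n(0)=u_n(0),\quad U_n'(0)=0.
\]
Then $U_n\to U$ in $C^2[0,b+1]$, where $U$ is continued by its equation, and $U_n$ has a zero $b_n\to b$. Define
\[
H_n=\sup_{\ovr\Om_n}|u_n-U_n(|x|)|,\qquad v_n=\frac{u_n-U_n(|x|)}{H_n}.
\]
By \eqref{barrier}, $H_n\to0$. Since $u_n=0$ on $\pa\Om_n$,
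\begin{equation}\label{bdry}
u_n(p)-U_n(|p|)=(\zeta(b)+o(1))\,(|p|-b_n)\qquad\text{for }p\in\pa\Om_n.
\end{equation}
Hence $W(\Om_n)\le CH_n$. In particular $H_n>0$, and
\begin{equation}\label{small}
\de_n=o(R_nH_n),\qquad \de_n=o(\varrho_nH_n).
\end{equation}

We have $\De v_n+V_nv_n=0$, where $V_n=\int_0^1f_n'(U_n+t(u_n-U_n))\,dt$ and $|V_n|\le\La$. For fixed $t$, the functions $z_n=U_n+t(u_n-U_n)$ tend to $U$ in $C^1_{\rm loc}$, and
\[
f_n'(z_n)\nabla z_n=\nabla(f_n(z_n))\rightharpoonup\nabla(f(U))=f'(U)\nabla U.
\]
As $\nabla U\ne0$ away from the origin, $V_n\rightharpoonup f'(U)$. The $v_n$ are bounded in $C^{1,1/2}_{\rm loc}$. So we may assume $v_n\to v$ in $C^1_{\rm loc}(B_b)$, with
\begin{equation}\label{linear}
\De v+f'(U)\,v=0\ \text{ in }B_b,\qquad v(0)=0,\qquad\nabla v(0)=0.
\end{equation}

For a spherical harmonic $Y$, put $v_Y(s)=\int_{\mathbb S^{N-1}}v(s\om)Y(\om)\,d\om$ and $z_Y=v_Y/\zeta$. Note that $z_Y(0^+)=0$. In Steps 2 and 3 we prove that $v$ has a continuous extension to $\RN$ with
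\begin{equation}\label{unif}
\sup_{\ovr\Om_n}|v_n-v|\to0,
\end{equation}
and that, for every $Y$ of positive degree,
\begin{equation}\label{bc}
z_Y(b)=z_Y(a)\ \text{ if }R>0,\qquad z_Y'(b)=0\ \text{ if }R=0.
\end{equation}

\emph{Step 2: the case $R>0$.} We claim that there are numbers $\beta_n$ such that
\begin{equation}\label{graph}
|p|=\beta_n+H_n\psi(p/|p|)+o(H_n)\qquad\text{uniformly for }p\in\pa\Om_n,
\end{equation}
where $\psi(\om)=v(a\om)/\zeta(a)$ if $a>0$, and $\psi=0$ if $a=0$.

Let $a>0$, and define $a_n\to a$ by $U_n(a_n)=c_n$. On $\pa G_n$ we have $U_n(|x|)-U_n(a_n)=-H_nv_n(x)+O(\de_n)$, and therefore $|x|=a_n+H_n\psi(\om)+o(H_n)$. Since $0\in G_n$, the set $G_n$ lies between the two sets $\{|x|<a_n+H_n\psi(\om)\pm o(H_n)\}$. As $\psi$ is Lipschitz, a point $p$ with $|p|$ near $b$ has
\[
\dist(p,G_n)=|p|-a_n-H_n\psi(p/|p|)+o(H_n).
\]
This gives \eqref{graph} with $\beta_n=a_n+R_n$.

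Let $a=0$, and let $a_n^-$ and $a_n^+\ge\varrho_n$ be the minimum and maximum of $|x|$ on $\pa G_n$. Near the origin, $|v_n|\le C|x|^{3/2}$, and both $\pa_ru_n$ and $U_n'(|x|)$ are at most $-2\sigma|x|$ for some $\sigma>0$. Hence
\[
\sigma a_n^+(a_n^+-a_n^-)\le U_n(a_n^-)-U_n(a_n^+)\le\de_n+CH_n(a_n^+)^{3/2},
\]
and $a_n^+-a_n^-=o(H_n)$ by \eqref{small}. If $0\in G_n$, then $B_{a_n^-}\subset G_n\subset B_{a_n^+}$, and \eqref{graph} follows. If $0\notin G_n$, consider the ray from $0$ through the center of a ball of radius $\varrho_n$ in $G_n$. It meets $\pa G_n$ at radii $t_1,t_2$ with $t_2-t_1\ge2\varrho_n$. So $\de_n\ge\sigma(t_2^2-t_1^2)\ge\sigma\varrho_na_n^-$. Thus $a_n^+=o(H_n)$, and \eqref{graph} holds with $\beta_n=R_n$.

By \eqref{bdry} and \eqref{graph}, the numbers $(\beta_n-b_n)/H_n$ are bounded, and we may assume that they tend to some $\gamma$. Then $v_n=\zeta(b)(\psi+\gamma)+o(1)$ on $\pa\Om_n$. Given $\eta>0$, take $\vp\in C^\infty(\RN)$ within $\eta$ of $\zeta(b)(\psi+\gamma)$ on $\pa B_b$. Since $|\De v_n|\le\La$, the maximum principle gives
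\[
|v_n-\vp|\le\eta+C_\vp(b^2-|x|^2)+o(1)\quad\text{in }\ovr\Om_n.
\]
As $\eta$ is arbitrary, \eqref{unif} holds and $v(b\om)=\zeta(b)(\psi(\om)+\gamma)$. This proves \eqref{bc}.

\emph{Step 3: the case $R=0$.} Put
\[
g_n(s)=\frac{U_n(s-R_n)-U_n(s)}{R_n},\qquad\beta=\frac{\zeta'(b)}{\zeta(b)},\qquad\gamma_n=\frac{c_n/R_n-g_n(b_n)}{H_n}.
\]
Since $g_n'\to\zeta'$ uniformly near $b$, \eqref{bdry} gives
\begin{equation}\label{gn}
g_n(|p|)=g_n(b_n)+H_n(\beta v_n(p)+o(1))\qquad\text{for }p\in\pa\Om_n.
\end{equation}

Fix $t<b$ and a function $\vp$ that is smooth near $\pa B_b$. We claim that, if $v_n-\vp$ attains its maximum over $\ovr\Om_n\setminus B_t$ at $p\in\pa\Om_n$, then
\begin{equation}\label{visc}
\pa_r\vp(p)\le\beta v_n(p)-\gamma_n+o(1),
\end{equation}
and that the reverse inequality holds at a minimum. To see this, let $\om=p/|p|$ and
\[
\Phi(x)=U_n(|x|)-U_n(|p|)+H_n(\vp(x)-\vp(p)).
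\]
By \eqref{gn},
\begin{equation}\label{Phi}
\Phi(p-R_n\om)=c_n+R_nH_n\big(\beta v_n(p)-\gamma_n-\pa_r\vp(p)+o(1)\big).
\end{equation}
At a maximum, $u_n\le\Phi$ near $p$ in $\Om_n$. There is a unit vector $\nu$ with $P=p-R_n\nu\in\pa G_n$, and $|P|\ge P\cdot\om=|p|-R_n+\frac12R_n|\nu-\om|^2$. Therefore
\[
c_n\le\Phi(P)\le\Phi(p-R_n\om)-\tfrac14\zeta(b)R_n|\nu-\om|^2+CH_nR_n|\nu-\om|.
\]
The last two terms add up to at most $CR_nH_n^2$, so \eqref{Phi} gives \eqref{visc}. At a minimum, $u_n\ge\Phi$. The segment from $p$ to the origin meets $\pa G_n$ at a point $p-s\om$ with $R_n\le s=o(1)$. Since $\Phi$ is radially decreasing near $\pa B_b$,
\[
c_n+\de_n\ge\Phi(p-s\om)\ge\Phi(p-R_n\om).
\]
Now \eqref{Phi} and \eqref{small} give the reverse of \eqref{visc}.

The functions $\La|x|^2\pm v_n$ are subharmonic, so they attain their maxima on $\pa\Om_n$. The claim, with $\vp=\mp\La|x|^2$, shows that $\gamma_n$ is bounded. We may assume $\gamma_n\to\gamma$.

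Suppose next that $q\in C^\infty(\mathbb S^{N-1})$ and $\eta>0$ satisfy
\begin{equation}\label{eta}
|\beta v_n(p)-\gamma_n-q(p/|p|)|\le\eta\quad\text{on $\pa\Om_n$ for large $n$.}
\end{equation}
For $t$ near $b$, let $h$ be harmonic in $\{t<|x|<b\}$, with $h=v$ on $\pa B_t$ and $\pa_rh=q$ on $\pa B_b$. Extend $h$ smoothly across $\pa B_b$, and put
\[
\chi=2\eta(|x|-t)+A\big[(b-t)^2-(b-|x|)^2\big],\qquad A=\La+1+4N\eta/b.
\]
If $b-t\le b/(4N)$ and $n$ is large, then $\De\chi\le-\La-1$ and $|\De h|\le1$ in $\Om_n\setminus\ovr B_t$. So $v_n-h-\chi$ is subharmonic there. On $\pa\Om_n$ we have $\pa_r(h+\chi)=q+2\eta+o(1)$, and \eqref{visc} and \eqref{eta} exclude a maximum. The maximum is thus attained on $\pa B_t$, where the function tends to $0$. The same argument applies to the minimum of $v_n-h+\chi$. We obtain
\begin{equation}\label{annulus}
\limsup_{n\to\infty}\ \sup_{\ovr\Om_n\setminus B_t}|v_n-h|\le2\eta(b-t)+A(b-t)^2.
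\end{equation}

Condition \eqref{eta} holds for $q=0$ and a large $\eta$. Since $h$ is continuous and $t$ can be taken arbitrarily close to $b$, \eqref{annulus} shows that $v$ extends continuously and that \eqref{unif} holds. Now \eqref{eta} holds for every $\eta>0$, with $q$ a smooth approximation of $\beta v(b\om)-\gamma$. Let $h_Y$ and $q_Y$ be the components of $h$ and $q$ along $Y$. The function $h_Y$ is bounded uniformly in $t$ and solves an Euler equation with $h_Y'(b)=q_Y$. So $h_Y(b)-h_Y(t)=(b-t)q_Y+O((b-t)^2)$. As $h_Y(t)=v_Y(t)$, \eqref{annulus} gives
\[
|v_Y'(b)-q_Y|\le C_Y\,\eta.
\]
Letting $\eta\to0$, we get $v_Y'(b)=\beta v_Y(b)$ for $Y$ of positive degree. This is \eqref{bc}.

\emph{Step 4: conclusion.} If $Y$ has degree $j$, then by \eqref{linear}
\[
v_Y''+\frac{N-1}s\,v_Y'+\Big(f'(U)-\frac{j(j+N-2)}{s^2}\Big)v_Y=0,\qquad v_Y(0)=v_Y'(0)=0.
\]
For $j=0$, Gronwall's lemma gives $v_Y\equiv0$. The function $\zeta$ solves this equation with $j=1$. Hence, for $j\ge1$ and $z=z_Y$,
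\[
(s^{N-1}\zeta^2z')'=(j-1)(j+N-1)\,s^{N-3}\zeta^2z.
\]
Both $z$ and $s^{N-1}\zeta^2z'=s^{N-1}(\zeta v_Y'-\zeta'v_Y)$ vanish at $0$. Therefore
\[
s^{N-1}\zeta(s)^2z(s)z'(s)=\int_0^st^{N-1}\zeta^2\Big(z'^2+(j-1)(j+N-1)\frac{z^2}{t^2}\Big)\,dt.
\]
If $z\not\equiv0$, then $z^2$ is non-decreasing and $(z^2)'(b)>0$, which is incompatible with \eqref{bc}. So $v\equiv0$ in $\ovr B_b$. But \eqref{unif} and $\sup|v_n|=1$ give $\max_{\ovr B_b}|v|=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We first check \eqref{nondeg} for the torsion function. Let $\Om$ be a union of balls of radius $\rho$, let $x\in B_\rho(k)\subset\Om$, and put $s=\min(d_\Om(x),\rho)$. By comparison, $u(y)\ge\rho(\rho-|y-k|)/(2N)$ in $B_\rho(k)$. The ball $B_s(x)$ contains a ball of radius $s/4$ on which $\rho-|y-k|\ge s/4$. Since $u$ is superharmonic,
\begin{equation}\label{lower}
u(x)\ge\frac{\rho}{8N4^N}\,\min(d_\Om(x),\rho).
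\end{equation}

Now suppose that, for fixed values of the parameters, one of the three assertions fails with $C=n$ for every $n$. By scaling we may assume $\diam\Om_n=1$. Then
\[
1\ge W(\Om_n)>n\Big(\frac1{R_n}+\frac1{\ell_n}\Big)\de_n,
\]
so $\de_n=o(R_n)$ and $\de_n=o(\ell_n)$. In each case the inradius of $G_n$ is at least a fixed multiple of $\ell_n$. By Theorem \ref{th:lin}, a spherical subsequence gives a contradiction.

In cases (a) and (c), \eqref{lower} gives \eqref{nondeg} for a suitable $\La$. In case (c) we have $R>0$, and Proposition \ref{pr:positive} applies. In case (a) with $R>0$ it applies as well, because $\tau_{G_n}\ge r_n$. In case (a) with $R=0$, the radii $r_n$ are bounded below, and we use Proposition \ref{pr:balls}.

In case (b) with $R=0$, we use Proposition \ref{pr:lip}. If $R>0$, note that a $\theta$-Lipschitz domain has $\tau_G(\ve)\ge c(\theta)\min(\ve,\diam G)$. So the sequence contradicts (c), which is already proved.
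\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Suppose that the statement fails with $\ve_N=1/n$ and $C_N=n$ for every $n$, and scale so that $b=1$. Then $B_{1-3/n}\subset\Om_n\subset B_{1+1/n}$. By comparison, $u_n\to(1-|x|^2)/(2N)$ in $B_1$. So a subsequence is spherical, and this contradicts Theorem \ref{th:lin}.
\end{proof}

\begin{remark}\label{rem:sharp}
(i) Let $\Om=\{x_1^2/(1+\eta)^2+|x'|^2<1\}$, $0<R<1$, and $G=\{d_\Om>R\}$. For small $\eta>0$, $G$ is a union of balls of radius $r=(1+\eta)^{-1}-R$, and $W(\Om)=\eta$. The torsion function is a quadratic polynomial, and $|x|=1-R+\eta\,\om_1^2+O(\eta^2)$ on $\pa G$. Substituting, we find
\[
\osc_{\pa G}u=\frac{R(1-R)}N\,\eta+O(\eta^2),\qquad\text{so}\qquad\Big(\frac1R+\frac1r\Big)\osc_{\pa G}u=\frac{W(\Om)}N+O(\eta^2).
\]
Thus \eqref{main} is sharp, up to a constant factor, for every ratio $R/r$. For $N=2$ this example is in \cite{CM}.

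(ii) Let $G=\{2-\eta<|x|<2+\eta\}$ and $R=1$. As $\eta\to0$, we have $\osc_{\pa G}u=O(\eta)$ and $\tau_G\equiv\eta$, while $W(\Om)\ge2$. So, without a condition on $G$, even qualitative stability fails, and the order $1/\tau_G$ in (c) is optimal. We do not know whether the inradius can replace the thickness in (c), as it does in Theorem \ref{th:local}.

(iii) Let $G=\{T-1<|x|<T+1\}$ and $r=R=1$. As $T\to\infty$, we have $u=\frac12(4-(|x|-T)^2)+O(1/T)$, so $\osc_{\pa G}u=O(1/T)$, while $W(\Om)\ge T$. Hence the constant in (a) grows at least quadratically with $\diam\Om/(r+R)$.
\end{remark}

\section{Semilinear equations and Serrin's problem}\label{sec:semi}

For a general $f$, some lower bound on $u$ is necessary. Indeed, small multiples of the first Dirichlet eigenfunction have small oscillation on $\pa G$, whatever the domain. We assume that, for some $\La\ge1$,
\begin{equation}\label{hyp}
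\begin{gathered}
\diam\Om\le\La,\qquad |f|\le\La\ \text{ and }\ \operatorname{Lip}f\le\La\ \text{ on }[0,\sup u],\\
u\ge d_\Om/\La\quad\text{wherever }d_\Om\le1/\La.
\end{gathered}
\end{equation}

\begin{theorem}\label{th:semi}
Let $G$ be a bounded domain that is a union of balls of radius $r\ge0$, where $r=0$ means no condition. Let $\Om=G+B_R$ with $R>0$ and $r+R\ge1/\La$. If $u$ solves \eqref{semi} and \eqref{hyp} holds, then
\[
W(\Om)\le C\Big(\frac1R+\frac1{\tau_G(1/C)}\Big)\osc_{\pa G}u,
\]
where $C$ depends only on $N$ and $\La$. If $r>0$, then $\tau_G(1/C)$ may be replaced by $r$.
\end{theorem}

\begin{proof}
Extend $f$ by constants outside $[0,\sup u]$, and suppose that the estimate fails with $C=n$ for every $n$. Since $W(\Om_n)\le\La$, we have $\de_n=o(R_n)$ and $\de_n=o(\tau_{G_n}(1/n))$. If $R_n\to R>0$, we apply Proposition \ref{pr:positive}. If $R_n\to0$, then $G_n$ is a union of balls of radius $1/(2\La)$ for large $n$, and we apply Proposition \ref{pr:balls}. In both cases a subsequence is spherical. This contradicts Theorem \ref{th:lin}, because the thickness does not exceed the inradius. The last assertion follows from $\tau_G\ge r$.
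\end{proof}

If $\pa\Om$ is $C^2$, $u\in C^2(\ovr\Om)$ and $|\nabla u|\ge d_0>0$ on $\pa\Om$, Taylor's formula gives $u\ge d_0d_\Om/2$ wherever $d_\Om\le d_0/\|D^2u\|_\infty$. So \eqref{hyp} holds under the usual assumptions for this problem. In contrast with the semilinear theorem of \cite{CMS2}, we need neither an upper bound on $R$ in terms of $d_0$ nor the condition $f(0)\ge0$.

\begin{cor}
Let $\Om$ be a bounded domain of class $C^2$, and let $u\in C^1(\ovr\Om)$ solve \eqref{semi}. Then
\[
W(\Om)\le C\osc_{\pa\Om}|\nabla u|
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] \eqref{hyp} holds, $\Om$ satisfies the interior sphere condition with radius $1/\La$, and $C=C(N,\La)$.
\item[(b)] $f\equiv1$, $\Om$ satisfies the interior sphere condition with radius $\rho$, and $C=C(N,\diam\Om/\rho)$.
\item[(c)] $f\equiv1$, $\Om$ is $\theta$-Lipschitz, and $C=C(N,\theta)$.
\item[(d)] $f\equiv1$, $B_{(1-\ve_N)b}\subset\Om\subset B_{(1+\ve_N)b}$ for some $b>0$, and $C=C_N$.
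\end{enumerate}
\end{cor}

\begin{proof}
For small $t>0$, the set $G_t=\{d_\Om>t\}$ is a domain and $\Om=G_t+B_t$. Its boundary consists of the points $p-t\nu(p)$ with $p\in\pa\Om$, so
\[
\frac1t\osc_{\pa G_t}u\to\osc_{\pa\Om}|\nabla u|\quad\text{as }t\to0.
\]
If $\Om$ satisfies the interior sphere condition with radius $\rho$, then $G_t$ is a union of balls of radius $\rho-t$. If $\Om$ is $\theta$-Lipschitz, then $G_t$ is $\theta/2$-Lipschitz for small $t$. In case (d), $G_t$ satisfies the inclusions of Theorem \ref{th:local} with $a=b-t$. We apply Theorem \ref{th:semi}, \ref{th:main} or \ref{th:local} with $R=t$, and let $t\to0$.
\end{proof}

Case (a) allows $f(0)<0$, a case recorded as open in \cite{ABR} and \cite{CMV1}.

\end{document}
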